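\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eu}{\mathrm e}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\up}{\delta^{\uparrow}}
\newcommand{\side}{\delta^{\rightarrow}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\need}{need}
\DeclareMathOperator{\debt}{debt}
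\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{A Shorter Proof that the Integrality Gap\\ of the Subtour LP for TSP is Below $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karlin, Klein and Oveis Gharan that
the max entropy algorithm for metric TSP has expected cost at most
$\frac32-\epsilon$ times the value of the subtour LP. We obtain
$\epsilon=10^{-34}$.

The original proof builds on the polygon representation of near minimum cuts
and on the long ``main payment theorem'' of an earlier paper. We assume
neither. Polygons are replaced by one inequality about three cuts, and the
payment theorem we need is proved from standard properties of random spanning
trees.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of metric TSP consists of $n$ cities and symmetric distances $c$
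that obey the triangle inequality. The task is to find a cheapest tour through
all cities. The subtour LP relaxes it as follows:
\begin{equation}\label{eq:lp}
\min\ c(x)\quad\text{s.t.}\quad x(\delta(v))=2\ \ \forall v,\qquad
x(\delta(S))\ge2\ \ \forall\text{ nonempty proper }S,\qquad x\ge0 .
\end{equation}
Wolsey \cite{Wol80} showed that the Christofides--Serdyukov algorithm pays at
most $\frac32$ times the LP value. Forty years later, Karlin, Klein and Oveis
Gharan proved that the max entropy algorithm, which goes back to
\cite{AGMOS10,OSS11}, achieves $\frac32-\epsilon$ for some
$\epsilon>10^{-36}$. They first compared it with the optimal tour \cite{KKO21}
and then with the LP \cite{KKO22}. Gurvits, Klein and Leake \cite{GKL24}
streamlined several of the probabilistic estimates and reached $10^{-34}$,
keeping the rest of the argument. Traub and Vygen \cite{TV24} give a textbook
account of \cite{KKO21}. Shorter analyses are known for half-integral
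instances and subclasses of them \cite{KT25,JKW26}.

This paper gives a short and complete proof of the general theorem of
\cite{KKO22}.

\begin{theorem}\label{thm:main}
Let $x$ be any feasible solution of \eqref{eq:lp} for a metric TSP instance.
Run on $x$, the max entropy algorithm returns a tour of expected cost at most
$(\frac32-10^{-34})\,c(x)$. In particular, the integrality gap of the subtour
LP is at most $\frac32-10^{-34}$.
\end{theorem}

\subsection{Other consequences}
As observed in \cite{KKO22}, the same guarantee follows for the
2-edge-connected multi-subgraph problem, because \eqref{eq:lp} on the metric
closure is also a lower bound for that problem.

\subsection{New techniques and contributions}

Three ideas account for the savings.

\paragraph{Three cuts instead of polygons.}
A classical inequality on three cuts implies that any intersection of near min
cuts is an intersection of two of them. With this in hand, all near min cuts
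are dealt with in Section~\ref{sec:cuts}. That section replaces the polygon
representation \cite{BG08}, Sections 4 and 5 and Appendix A of \cite{KKO22},
and the structure theorem of \cite{KKO21} for cuts crossed on one side.

\paragraph{One bound on point probabilities.}
Lemma~\ref{lem:counts} bounds the probability that $k$ edge sets contain
prescribed numbers of tree edges by a product of just $k$ tail probabilities.
The corresponding bound in \cite[Prop.~5.1]{KKO21} is doubly exponential in
$k$, so that paper estimates its events one at a time. The bound of
\cite{GKL24} is singly exponential, but it requires conditions on expectations
that fail for edges of value $\frac12$. Ours covers those edges too, and it
follows in a few lines from Gurvits's inequality and negative association.

\paragraph{One obstruction.}
When an event that we need is too rare, Lemma~\ref{lem:counts} shows that one
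specific edge count is almost constant. We call this a \emph{lock}. The
separate analyses of half edges in \cite{KKO21} all become short consequences
of this one property (Lemma~\ref{lem:locks}).

\paragraph{What is borrowed.}
The overall plan is that of \cite{KKO21}. From there we take the hierarchy,
the scheme of reducing edges and paying for the damage to lower cuts, and the
ratio of about $0.57$ between the two kinds of reduction. We also take bad
edges, the partition $A,B,C$, the three reduction events at degree nodes, both
uses of max-flow min-cut, and the idea of comparing tree paths for adjacent
half edges. From \cite{KKO22} we take the idea of repairing rarely odd cuts
separately, by writing each as the intersection of two extremal cuts.
Lemma~\ref{lem:three} is standard; see \cite{Lov79} for the inequality and
\cite{BG08} for the excluded configurations. For other recent reductions of
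near min cuts to laminar families see \cite{KOY26}, which uses polygons, and
\cite{NMC26}, which represents cuts as intersections of two sets. No result of
\cite{KKO21,KKO22,GKL24} is assumed below.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:overview}
states a structure theorem and a payment theorem. The first is proved in
Section~\ref{sec:cuts} and the second in Sections~\ref{sec:prob}
and~\ref{sec:pay}. Section~\ref{sec:final} combines them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algorithm}
Split one city into two copies $u_0,v_0$, give each copy half of every
incident LP value, and join the copies by an edge $e_0$ of cost zero. Let
$G=(V,E)$ be the resulting support graph without $e_0$, and put
$V_0=V\setminus\{u_0,v_0\}$. Then $x(\delta(V_0))=2$, and $x$ lies in the
spanning tree polytope of $G$. The latter follows from \eqref{eq:inside} below
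and $x(\delta(u_0))=x(\delta(v_0))=1$.

A \emph{weighted tree} is a random spanning tree $T$ whose probability is
proportional to $\prod_{g\in T}\lambda_g$, for some $\lambda\ge0$. The
algorithm finds $\lambda$ with $\P[g\in T]\le(1+\theta)x_g$ for all $g\in E$.
This takes time polynomial in the input size and $\log(1/\theta)$
\cite{AGMOS10}. It then samples $T$, adds a cheapest perfect matching on the
odd degree vertices of $T$, and shortcuts. Any precision
$\theta\le10^{-36}/n$ will do; the customary $2^{-n}$ qualifies once
$n\ge127$.

For the analysis we split edges into parallel copies, dividing $x_g$ and
$\lambda_g$ evenly, so that $x_g\le0.0005$ for all $g$.

\subsection{Notation}
We write $E(S)$ for the edges inside $S$, $\delta(S)$ for the edges leaving
$S$, and $E(S,S')$ for the edges between disjoint sets. For $F\subseteq E$, we
call $x(F)$ the \emph{mass} of $F$ and put $F_T=|F\cap T|$. A vertex set $S$
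is \emph{odd} if $\delta(S)_T$ is odd, and \emph{connected} if $T\cap E(S)$ is
a spanning tree of $S$. We fix
\[
\eta=10^{-18},\qquad \xi=10^{-15},\qquad p=10^{-10},\qquad \tau=0.57 .
\]
Since $\E|T|=x(E)=n$, our choice of $\theta$ gives $|\E F_T-x(F)|\le\eta$ for
every $F\subseteq E$.

The symbols $\approx,\lesssim,\gtrsim$ hide additive errors of three kinds:
small multiples of $\eta$, small multiples of $\eta/p=10^{-8}$, and the errors
below $10^{-8}$ from Fact~\ref{fact:cond}. Their total in any one estimate
stays below $10^{-6}$, and every numerical comparison leaves more room than
that.

\subsection{Polyhedral background}
\begin{proposition}[\cite{EJ73}]\label{prop:join}
Let $O$ be an even set of vertices in a graph with costs $c\ge0$. If $y\ge0$
satisfies $y(\delta(S))\ge1$ whenever $|S\cap O|$ is odd, then some $O$-join
costs at most $c(y)$. For metric costs, so does some perfect matching on $O$.
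\end{proposition}

\subsection{Near min cuts}
The \emph{slack} of a nonempty set $S\subseteq V_0$ is
$\sigma(S)=x(\delta(S))-2\ge0$. Let $\cN$ be the family of such sets with
slack at most $\eta$. Counting edges gives
\begin{align}
x(E(S))&=|S|-1-\sigma(S)/2,\label{eq:inside}\\
x(E(S,Q))&=1+\big(\sigma(S)+\sigma(Q)-\sigma(S\cup Q)\big)/2
 &&\text{if }S\cap Q=\emptyset,\label{eq:between}\\
x(\delta(S)\cap\delta(U))&=1+\big(\sigma(S)+\sigma(U)-\sigma(U\setminus S)\big)/2
 &&\text{if }S\subsetneq U.\label{eq:shared}
\end{align}
Two subsets of $V_0$ \emph{cross} if they intersect and neither contains the
other. We use the usual uncrossing bounds without comment. If $S,S'$
intersect, then $S\cap S'$ and $S\cup S'$ have slack at most
$\sigma(S)+\sigma(S')$. If they cross, so does $S\setminus S'$.

\subsection{Random spanning trees}
Conditioning a weighted tree on the absence or presence of an edge gives a
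weighted tree of the deletion or the contraction. Given that $S$ is connected,
$T\cap E(S)$ and $T\setminus E(S)$ are independent weighted trees of $G[S]$
and $G/S$. A set of parallel edges behaves as a single edge. When it is used,
the copy is chosen independently of the rest of the tree, in proportion to the
marginals.

We rely on two general theorems. A real polynomial is \emph{stable} if it has
no zero with all variables in the open upper half plane.

\begin{theorem}[see \cite{BBL09}]\label{thm:bbl}
Let $T$ be a weighted tree.
\begin{enumerate}[(i),nosep]
\item For disjoint edge sets $F_1,\dots,F_k$, the polynomial
$\E\prod_iz_i^{(F_i)_T}$ is stable. In particular, each $F_T$ is distributed
as a sum of independent Bernoulli variables (a \emph{Bernoulli sum}).
\item (Negative association.) Increasing events that depend on disjoint sets
of edges are nonpositively correlated.
\end{enumerate}
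\end{theorem}

\begin{theorem}[{\cite[Cor.~3.6]{Gur09}}]\label{thm:gurvits}
Let $f$ be a stable polynomial with nonnegative coefficients, and let
$\kappa_m=m^m\eu^{-m}/m!$. The coefficient of $\prod_iz_i^{n_i}$ in $f$ is at
least $\prod_i\kappa_{n_i}\cdot\inf_{z>0}f(z)/\prod_iz_i^{n_i}$.
\end{theorem}

We only need $\kappa_0=1$, $\kappa_1=\eu^{-1}$ and $\kappa_2=2\eu^{-2}$.

\begin{fact}\label{fact:exchange}
Let $T$ be a weighted tree.
\begin{enumerate}[(i),nosep]
\item If $F\cap X=\emptyset$, conditioning on $X_T=0$ increases $F_T$
stochastically, and raises its mean by at most $\E X_T$. If $f\notin F$,
conditioning on $f\in T$ decreases $F_T$ stochastically, and lowers its mean
by at most $\P[f\notin T]$.
\item (Exchange coupling.) The trees $T^0\sim(T\mid f\notin T)$ and
$T^1\sim(T\mid f\in T)$ can be coupled so that $T^1=T^0+f-g$ for a random
edge $g$.
\end{enumerate}
\end{fact}
\begin{proof}
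Part (i) follows from negative association, since $|T|$ is constant. Negative
association also says that $T^0$ stochastically dominates $T^1-f$. By
Strassen's theorem they can be coupled with $T^1-f\subseteq T^0$, which
is (ii).
\end{proof}

\begin{fact}\label{fact:cond}
A set $S\subseteq V_0$ is disconnected with probability at most
$\sigma(S)/2+\eta$. Suppose we condition on at most three sets of slack at
most $4\eta$ being connected. Then every probability changes by at most
$9\eta$. If $\varphi$ is $1$-Lipschitz and $x(F)\le5$, then $\E\varphi(F_T)$
changes by less than $10^{-8}$.
\end{fact}
\begin{proof}
The first claim is Markov's inequality for $|S|-1-E(S)_T$ together with
\eqref{eq:inside}, and the second follows. By Cauchy--Schwarz, conditioning on
an event $\cE$ moves the mean of $Y$ by at most
$(\Var Y\cdot\P[\bar\cE]/\P[\cE])^{1/2}$. Finally,
$\Var\varphi(F_T)\le\Var F_T\le\E F_T$.
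\end{proof}

For an integer random variable $Y$, let $\bias(Y)=|\E(-1)^Y|$.

\begin{fact}\label{fact:parity}
A Bernoulli sum $Y$ has $\bias(Y)\le\exp(-2\dist(\E Y,\mathbb Z))$. If
$|\E Y-2|\le0.007$, then $Y$ is odd with probability less than $0.5687$.
\end{fact}
\begin{proof}
Let $b_i$ be the success probabilities, and suppose $j$ of them exceed
$\frac12$. Then $\E(-1)^Y=\prod_i(1-2b_i)$ has absolute value at most
$\exp(-2\sum_i\min(b_i,1-b_i))\le\exp(-2|\E Y-j|)$. It is negative only if $j$
is odd, and $(1+\eu^{-1.986})/2<0.5687$.
\end{proof}

We also use that, for an integer random variable $Y$ and an integer $m$,
\begin{equation}\label{eq:abs}
\P[Y\ne m]\le\E|Y-m|=2\E(m-Y)^++(\E Y-m)=2\E(Y-m)^+-(\E Y-m).
\end{equation}

\section{Proof Overview}\label{sec:overview}

The vector $x/2$ satisfies Proposition~\ref{prop:join} for every tree. We
perturb it slightly, depending on $T$, so that every coordinate decreases in
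expectation. Only odd sets in $\cN$ can object to a small perturbation. We
first narrow these down to a tree-like family.

\begin{definition}[Hierarchy]
A \emph{hierarchy} is a laminar family of sets of slack at most $4\eta$,
called \emph{nodes}, that includes $V_0$ and its singletons. Each node $U$
that is not a singleton has one of two types.
\begin{itemize}[nosep]
\item A \emph{degree node} has at least three children.
\item A \emph{path node} has ordered children $a_1,\dots,a_k$ with $k\ge2$.
For $1\le i<k$, its \emph{prefix} $P_i=a_1\cup\dots\cup a_i$ and its
\emph{suffix} $U\setminus P_i$ have slack at most $2\eta$.
\end{itemize}
The \emph{essential} sets are the children of degree nodes and the prefixes
and suffixes of path nodes.
\end{definition}

\begin{theorem}[Structure]\label{thm:structure}
There are a hierarchy and a set $M\subseteq E$ of \emph{marked} edges, where
only $M$ depends on $T$, with the following properties. Every edge is marked
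with probability at most $53\eta$. Every odd $S\in\cN$ is essential or
satisfies $x(\delta(S)\cap M)\ge0.9$.
\end{theorem}

\begin{theorem}[Payment]\label{thm:payment}
For every hierarchy there is a vector $s\in\mathbb R^E$, depending on $T$,
such that $s\ge-(1+\xi)x$, $\E s\le-\xi x$, and $s(\delta(S))\ge0$ for every
odd essential set $S$.
\end{theorem}

We will move $x/2$ in the direction $s$ and raise the marked edges. As $\eta$
is much smaller than $\xi$, the marked edges cost less than $s$ saves.

To build $s$, we reduce an edge between two children of a node only when the
essential sets of that node which it leaves are even. This can still harm odd
sets lower in the hierarchy. We compensate each of these on the edges of its
own node, and we show that no edge pays more on average than it was reduced.

\section{Structure of Near Min Cuts}\label{sec:cuts}

\subsection{Three cuts}

\begin{lemma}\label{lem:three}
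For three subsets of $V_0$, each of slack less than $2/3$, neither of the
following is possible.
\begin{enumerate}[(i),nosep]
\item They have a common vertex, and each has a vertex outside the other two.
\item Every two have a common vertex outside the third.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the cells $111,100,010,001$ of the Venn diagram in case (i), and the
cells $110,101,011,000$ in case (ii). The boundary of each has mass at least
$2$. An edge leaving one of the four cells lies in at least one of the three
cuts, and an edge joining two of the cells lies in two. So the three cuts have
total mass at least $8$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:two}
The intersection of a nonempty family of sets of slack less than $2/3$ equals
the intersection of at most two of them.
\end{corollary}
\begin{proof}
In a minimal subfamily with the same intersection, each member misses a vertex
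that all others contain. Three members would contradict
Lemma~\ref{lem:three}(ii).
\end{proof}

\begin{definition}[Inner and outer sets]
A set $S\in\cN$ is \emph{inner} if there are disjoint nonempty sets
$P,Q\subseteq V_0\setminus S$ such that $S\cup P$ and $S\cup Q$ have slack at
most $3\eta$. We fix one such pair and call $P,Q$ the \emph{flanks} of $S$.
The other sets of $\cN$ are \emph{outer}.
\end{definition}

Theorem~\ref{thm:structure} follows from two lemmas.

\begin{lemma}\label{lem:inner}
Edges can be marked, each with probability at most $52\eta$, so that for every
odd inner set $S$ the marked edges of $\delta(S)$ have mass at least $0.9$.
\end{lemma}

\begin{lemma}\label{lem:outer}
There is a hierarchy in which every outer set other than $V_0$ is essential.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Only $V_0$ remains. If it is connected, then $\delta(V_0)_T=2$. Otherwise,
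which has probability at most $\eta$, we also mark all of $\delta(V_0)$.
\end{proof}

\subsection{Inner sets}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
\emph{Guards.} Let $S$ be inner with flanks $P,Q$. By \eqref{eq:between}, both
$E(S,P)$ and $E(S,Q)$ have mass at least $1-1.5\eta$, and hence at most
$1+2.5\eta$. An edge $uv$, oriented from $u\in S$ to $v\in Q$, is a
\emph{guard} of $(S,Q)$ if $v$ lies in every $Z\in\cN$ that meets both $S$ and
$Q$. Guards of $(S,P)$ are defined in the same way.

For such a $Z$, the set $Z\cap(S\cup Q)$ has slack at most $4\eta$. So
\eqref{eq:between} gives $x(E(S,Q\cap Z))\ge1-2\eta$, and thus
$x(E(S,Q\setminus Z))\le4.5\eta$. By Corollary~\ref{cor:two}, at most two sets
$Z$ need to be checked. Hence the guards of $(S,Q)$ have mass more than $0.9$.

\emph{The sets guarded by one edge form a chain.} Fix an oriented edge $uv$,
and let $(S_1,Q_1),\dots,(S_m,Q_m)$, $m\ge1$, be all the pairs it guards. Each
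$S_j$ meets $S_i$ and misses $v$, so it misses $Q_i$. Therefore
\[
J:=\bigcap_i(S_i\cup Q_i)=\Big(\bigcap_iS_i\Big)\cup\Big(\bigcap_iQ_i\Big),
\]
and $\sigma(J)\le6\eta$ by Corollary~\ref{cor:two}. If $S_i$ and $S_j$
crossed, then $S_i,S_j,J$ would contradict Lemma~\ref{lem:three}(i), with $u$
common to all and $v$ only in $J$. So we may assume
$S_1\subsetneq\dots\subsetneq S_m$.

\emph{Marking.} Call $uv$ \emph{sound} if
\begin{enumerate}[(a),nosep]
\item $T$ has an edge between $S_1$ and $\bigcap_iQ_i$,
\item $\delta(S_m)_T=2$, and
\item $m=1$ or $E(S_{m-1},V\setminus S_m)_T=1$.
\end{enumerate}
Condition (a) holds when $J$ is connected, so it fails with probability at
most $4\eta$. The tree joins $S_m$ to each of its flanks except with
probability $2.5\eta$. So by \eqref{eq:abs}, condition (b) fails with
probability at most $2\cdot5\eta+2\eta$. The edge set in (c) has mass at most
$1+\eta$ by \eqref{eq:shared}, and it meets $T$ when (a) holds. So (c) fails
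with probability at most $2\cdot4\eta+2\eta$. These add up to $26\eta$. Mark
an edge if one of its two orientations is a guard that is not sound.

\emph{Correctness.} It suffices to show that $\delta(S)_T=2$ whenever both
$(S,P)$ and $(S,Q)$ have a sound guard. By (a), $T$ joins $S$ to $P$ and to
$Q$, so $\delta(S)_T\ge2$. Let $X$ and $Y$ be the largest sets in the chains
of the two guards. If either equals $S$, we are done by (b).

Otherwise, (c) shows that at most one tree edge goes from $S$ to
$V\setminus X$, and at most one goes from $S$ to $V\setminus Y$. Now $X\cap Y$
contains $S$ and misses $P\cup Q$. Lemma~\ref{lem:three}(i), applied to
$X\cap Y$, $S\cup P$ and $S\cup Q$, forces $X\cap Y=S$. So every edge of
$\delta(S)$ leaves $X$ or $Y$, and $\delta(S)_T\le2$.
\end{proof}

\subsection{Outer sets}

\begin{lemma}\label{lem:union}
If $S,X,Y$ are outer and both $X$ and $Y$ cross $S$, then $S\cup X=S\cup Y$.
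\end{lemma}
\begin{proof}
The sets $X\setminus S$ and $Y\setminus S$ intersect, since otherwise they
could serve as flanks of $S$. So $X\cup(Y\setminus S)$ has slack at most
$3\eta$. If $Y\setminus(S\cup X)$ were nonempty, it and $S\setminus X$ could
serve as flanks of $X$. Thus $Y\subseteq S\cup X$, and symmetrically
$X\subseteq S\cup Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
We build the hierarchy downwards from $V_0$. Given a node $U$ with $|U|\ge2$,
group the outer sets properly contained in $U$ into the connected components
of the crossing relation. Each component $\cK$ has two properties.

First, if $|\cK|\ge2$, then every crossing pair in $\cK$ has union
$\bigcup\cK$, by Lemma~\ref{lem:union}. So in all cases
$\sigma(\bigcup\cK)\le2\eta$. Second, if a set $Z$ of another component
contains one member $S$ of $\cK$, then it contains all of them. Indeed, a
member that crosses $S$ meets $Z$, does not contain $Z$ and does not cross
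$Z$. It follows that the unions of the components form a laminar family.

\emph{Case 1: no component has union $U$.} The children of $U$ are the maximal
sets among the unions of the components and the singletons of $U$. We make $U$
a path node if it has two children, and a degree node otherwise.

\emph{Case 2: a component $\cK$ has union $U$.} Call the members of $\cK$ and
their complements in $U$ \emph{sides}. If $X\in\cK$ crosses $S\in\cK$, then
$U\setminus S=X\setminus S$. So all sides have slack at most $2\eta$. By
Lemma~\ref{lem:three}(ii),
\begin{quote}
$(*)$ $U$ does not have three disjoint nonempty subsets whose complements in
$U$ all have slack at most $4\eta$.
\end{quote}
Two crossing sides $S,S'$ must cover $U$, since otherwise $S\setminus S'$,
$S'\setminus S$ and $U\setminus(S\cup S')$ violate $(*)$. Let $X$ be a minimal
side. It cannot meet both a side $S$ and $U\setminus S$, because it would then
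cross $S$ and so properly contain $U\setminus S$. Two sides $S,S'\supseteq X$
cannot cross, because $X$, $U\setminus S$ and $U\setminus S'$ would violate
$(*)$.

So the sides containing $X$ form a chain
$P_1\subsetneq\dots\subsetneq P_{k-1}$, and the other sides are their
complements. Make $U$ a path node with these prefixes. Each child is a side or
an intersection of two sides, so it has slack at most $4\eta$. A set
$Z\subsetneq U$ of another component contains no member of $\cK$, by the
second property. Hence every side contains $Z$ or misses it, and $Z$ lies
within one child.

In both cases, every outer set properly inside $U$ is a prefix, a suffix, or a
subset of a child. Descending, we find that every outer set other than $V_0$
is essential or is a child $a_i$ of a path node with $1<i<k$. The last option
is impossible, since $P_{i-1}$ and $U\setminus P_i$ could serve as its flanks.
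\end{proof}

\section{Probabilistic Lemmas}\label{sec:prob}

\subsection{Prescribing edge counts}

The \emph{room} of an integer random variable $Y$ at an integer \emph{target}
$m$ is
\[
\min\{\E(Y-m+1)^+,\ \E(m+1-Y)^+\}.
\]
It is always at least $1-|\E Y-m|$.

\begin{lemma}\label{lem:counts}
Let $T$ be a weighted tree, and let $F_1,\dots,F_k$ be disjoint edge sets with
targets $n_1,\dots,n_k\ge0$. For nonempty $I\subseteq\{1,\dots,k\}$, give
$Y_I=\sum_{i\in I}(F_i)_T$ the target $n_I=\sum_{i\in I}n_i$. Suppose that
$\E Y_I\le5$ and $n_I\le5$ for all $I$. Let $\omega_1,\dots,\omega_k$ be the
$k$ smallest of the $2^k-1$ rooms. Then
\[
\P[(F_i)_T=n_i\text{ for all }i]\ \ge\ \prod_{i=1}^k\kappa_{n_i}\frac{\omega_i}{6}.
\]
\end{lemma}
\begin{proof}
Let $F_0$ consist of all other edges, and give it the target
$n_0=|T|-\sum_{i\ge1}n_i$. Fix $z_1,\dots,z_k>0$ and put $z_0=1$. Sort the
indices $0,\dots,k$ by decreasing $z_i$. For $1\le j\le k$, let $I_j$ consist
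of the first $j$ indices, and let $\cE_j$ be the event $Y_{I_j}\ge n_{I_j}$.
If all $\cE_j$ occur, summation by parts gives
$\prod_iz_i^{(F_i)_T-n_i}\ge1$.

The event $\cE_1\cap\dots\cap\cE_{j-1}$ is increasing and depends only on the
edges of $\bigcup_{i\in I_j}F_i$. As $|T|$ is constant, $\cE_j$ is a
decreasing event of the \emph{remaining} edges. Negative association therefore
gives
\[
\E\prod_iz_i^{(F_i)_T-n_i}\ \ge\ \P[\cE_1\cap\dots\cap\cE_k]\ \ge\ \prod_j\P[\cE_j].
\]
Replace $I_j$ by its complement whenever $0\in I_j$. Then the $\cE_j$ have the
form $Y_I\ge n_I$ or $Y_I\le n_I$, for $k$ distinct nonempty sets
$I\subseteq\{1,\dots,k\}$.

Each such tail has probability at least a sixth of the room. For the lower
tail this holds because $n_I+1-Y_I\le6$. For the upper tail, reveal the
Bernoulli trials of $Y_I$ up to the $n_I$-th success. At most $\E Y_I$ further
successes are expected, so $\E[Y_I-n_I+1\mid Y_I\ge n_I]\le6$. Now apply
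Theorem~\ref{thm:gurvits}.
\end{proof}

From now on fix a hierarchy. The \emph{edges of} a node are those that join
two of its children. For a node $u$ with parent $U$, let
\[
\up(u)=\delta(u)\cap\delta(U),\qquad \side(u)=\delta(u)\setminus\delta(U),
\qquad t(u)=x(\up(u)).
\]
By \eqref{eq:shared}, $t(u)\le1+4\eta$. A \emph{switch} is a function $\rho$
of $T$ with values in $[0,1]$ and $\E\rho=p$. The switch \emph{of an event}
$\cE$ with $\P[\cE]\ge p$ is $p\one_\cE/\P[\cE]$.

\subsection{Path nodes}

Let $U$ be a path node. Its \emph{links} are the sets $F_i=E(a_i,a_{i+1})$,
and its \emph{ends} are $L=\up(a_1)$ and $R=\up(a_k)$.

\begin{lemma}\label{lem:path}
We have $x(F_i)\ge1-2\eta$ and $1-\eta\le x(L),x(R)\le1+3\eta$. The sets
$\delta(U)\setminus(L\cup R)$ and $\delta(P_i)\setminus(L\cup F_i)$ have mass
at most $6\eta$. Except with probability $10\eta$, we have
$\delta(P_i)_T=L_T+1$. The same holds for suffixes, with $R$ in place of $L$.
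\end{lemma}
\begin{proof}
The set $a_i\cup a_{i+1}$ is $U$, a prefix, a suffix, or the intersection of a
prefix and a suffix. So its slack is at most $4\eta$, and the bounds on masses
follow from \eqref{eq:between} and \eqref{eq:shared}. The set
$\delta(P_i)\setminus L$ has mass at most $1+3\eta$ and meets $T$ when $U$ is
connected. Now use \eqref{eq:abs}.
\end{proof}

\begin{lemma}\label{lem:flow}
There is a switch $\rho_U$, depending only on $T\cap\delta(U)$, with the
following properties. It vanishes unless $T\cap\delta(U)$ consists of one edge
of $L$ and one edge of $R$. For every $F\subseteq L$ and every $F\subseteq R$,
\[
\big|\E[\rho_UF_T]/p-x(F)\big|\lesssim0.006 .
\]
\end{lemma}
\begin{proof}
Join a source to each $g\in L$ with capacity $px_g/0.994$. Join each $h\in R$
to a sink with capacity $px_h/0.994$. Join $g$ to $h$ with capacity
$\pi(g,h)=\P[T\cap\delta(U)=\{g,h\}]$. We claim that every cut of this network
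has capacity at least $p$.

Let $L'\subseteq L$ be the part on the source side and $R'\subseteq R$ the
part on the sink side. The claim is clear if
$x(L\setminus L')+x(R\setminus R')\ge0.994$. Otherwise, give $L'$, $R'$ and
the rest of $\delta(U)$ the targets $1,1,0$. For every union of these sets,
the mean differs from the target by $\lesssim0.994$. By
Lemma~\ref{lem:counts}, the arcs from $L'$ to $R'$ have total capacity at
least $\eu^{-2}(0.00099)^3>p$.

Take a flow $\phi$ of value $p$. Put $\rho_U=\phi(g,h)/\pi(g,h)$ when
$T\cap\delta(U)=\{g,h\}$ with $g\in L$ and $h\in R$, and $\rho_U=0$ otherwise.
For $F\subseteq L$, the number $w=\E[\rho_UF_T]/p\le1$ satisfies
$0.994w\le x(F)$, so $w\le x(F)+0.006$. Applying this to $L\setminus F$ gives
the lower bound. The case $F\subseteq R$ is symmetric.
\end{proof}

Let $\mu_U$ be the law of $T$ reweighted by $\rho_U/p$ and then conditioned on
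$U$ being connected. The conditioning changes probabilities by at most
$3\eta/p$. Under $\mu_U$, the part of $T$ inside $U$ is the weighted tree of
$G[U]$, and it is independent of the rest of $T$.

\subsection{Degree nodes}

Let $u$ be a child of a degree node. The \emph{trace} of a node $W\subsetneq u$
is $\delta(W)\cap\delta(u)$. Its mass is at most $1+4\eta$ by
\eqref{eq:shared}. Call $W$ \emph{heavy in $u$} if this mass is at least
$0.9995$.

\begin{lemma}\label{lem:partition}
There is a partition $\delta(u)=A\cup B\cup C$ with
$0.9995\le x(A),x(B)\le1+4\eta$ such that the trace of every heavy node
contains one of $A,B$ and misses the other. If $u$ is a path node with ends
$L,R$, we can take $A\subseteq L$ and $B\subseteq R$.
\end{lemma}
\begin{proof}
Minimal heavy nodes are disjoint, and so are their traces. Hence there are at
most two, and no heavy node contains two of them. If there are two, let $A,B$
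be their traces. This case includes path nodes, whose first and last children
are heavy. If there is one, the heavy nodes form a chain. Let $A$ be the
smallest trace, and choose $B$ outside the largest trace. If there is none,
choose $A$ and $B$ freely. These choices are possible because $x_g\le0.0005$.
\end{proof}

Fix such a partition for each $u$, and note that $x(C)\lesssim0.001$. Call $u$
\emph{happy} if $A_T=B_T=1$ and $C_T=0$. A \emph{bundle} at $u$ is a nonempty
set $\be=E(u,v)$, where $v$ is a sibling of $u$.

\begin{definition}[Locks]
Let $D\in\{A,B,\delta(u)\}$. Put $m=3$ if $D=\delta(u)$, and $m=2$ otherwise.
The bundle $\be=E(u,v)$ is \emph{locked to $D$} if
\[
x(\be\setminus D)\le0.003\quad\text{and}\quad\E|F(\be)_T-m|\le0.01,
\qquad\text{where }F(\be)=(D\cup\delta(v))\setminus\be .
\]
It is \emph{bad} if it is locked to $\delta(u)$, a condition that is symmetric
in $u$ and $v$. Otherwise it is \emph{good}. A good bundle is \emph{stuck at
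$u$} if it is locked to $A$ or to $B$, and \emph{free at $u$} if it is not.
\end{definition}

Locks are the only obstruction to the events we need.

\begin{lemma}\label{lem:good}
If $\be=E(u,v)$ is good, then $\P[\delta(u)_T=\delta(v)_T=2]\ge p$. If $\be$
is free at $u$, then $\P[u\text{ is happy and }\delta(v)_T=2]\ge p$.
\end{lemma}
\begin{proof}
Let $z=x(\be)\lesssim1$, $\alpha=x(\be\cap A)$ and $\beta=x(\be\cap B)$. By
symmetry assume $\alpha\ge\beta$. Call $\be$ \emph{mixed} if $z-\alpha>0.003$.
Let $A',B',C',K$ be the sets $A,B,C,\delta(v)$ with $\be$ removed.

Condition on $u$ and $v$ being connected, so that $\be$ acts as a single edge.
Next condition on $\be_T=0$ if $z\le\frac12$, and on $\be_T=1$ if $z>\frac12$.
Finally condition on $C'_T=0$. These conditions hold together with probability
at least $0.49$, and the resulting law $\nu$ is that of a weighted tree. Give
$(A',B',K)$ the targets $(1,1,2)$ if $z\le\frac12$, and $(0,1,1)$ if
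$z>\frac12$. We claim the following lower bounds on rooms under $\nu$.
\[
\begin{array}{l|c|c}
 &\text{room}\ge0.24&\text{room}\ge0.0024\\\hline
\be\text{ good}&A'\cup B',\ \ K&H:=A'\cup B'\cup K\\
\be\text{ free, and not mixed if }z>\frac12&A',\ \ B',\ \ B'\cup K&J:=A'\cup K
\end{array}
\]
The relevant masses are $x(A')=x(A)-\alpha$, $x(B')=x(B)-\beta$,
$x(K)\approx2-z$ and $x(A'\cup B')\approx2-z-x(C')$. As $\be$ is good, the set
$H\cup C'$, which has mass $\approx4-2z$, satisfies
$\E|(H\cup C')_T-3|>0.01$. If $\be$ is free and not mixed, then also
$\E|J_T-2|>0.01$.

\emph{Case $z\le\frac12$.} By Fact~\ref{fact:exchange}(i), passing to $\nu$
increases each count stochastically and raises its mean by $\lesssim0.501$.
Each set in the table has mass $\lesssim$ its target. In the first column the
shortfall is $\lesssim0.751$, because $\beta\le\frac14$. This settles the
first column. In the second, it remains to bound $\E_\nu(H_T-3)^+$ and
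$\E_\nu(J_T-2)^+$, and we may do so before passing to $\nu$.

By \eqref{eq:abs}, $\E((H\cup C')_T-3)^+\gtrsim0.005$, and dropping $C'$ loses
$\lesssim0.001$. Next, $x(J)\gtrsim1.9995+(z-\alpha)$. If $\be$ is mixed, this
gives $\E(J_T-2)^+\gtrsim0.0025$ directly. If not, \eqref{eq:abs} gives
$\E(J_T-2)^+\gtrsim(0.01-0.0005)/2$.

\emph{Case $z>\frac12$.} Conditioning on $\be_T=1$ decreases each count
stochastically and lowers its mean by $\lesssim0.5$. Conditioning on $C'_T=0$
then increases it stochastically and raises its mean by $\lesssim0.001$. In
the second row we have $\alpha\ge0.497$ and $\beta\le0.003$. So mass minus
target is $\gtrsim-0.004$ throughout the table, and $\lesssim0.503$ in the
first column. This settles the first column. In the second, it remains to
bound $\E_\nu(3-H_T)^+$ and $\E_\nu(2-J_T)^+$.

By \eqref{eq:abs}, $\E(3-H_T)^+\ge\E(3-(H\cup C')_T)^+\gtrsim0.005$. Since
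$x(J)\lesssim2.003$, we likewise get $\E(2-J_T)^+\gtrsim0.0035$. Passing to
$\nu$ loses $\lesssim0.001$ in each. This proves the table.

Now apply Lemma~\ref{lem:counts} to $A'\cup B'$ and $K$. The conditions
defining $\nu$ hold, and both targets are met, with probability at least
\[
0.49\cdot(2\eu^{-2})^2\cdot0.04\cdot0.0004>5\cdot10^{-7}.
\]
On this event $\delta(u)_T=\delta(v)_T=2$, which is the first assertion.

Let $\be$ be free. If $z>\frac12$ and $\be$ is mixed, then
$\alpha\ge\beta\gtrsim0.002$. On the event just found, $T$ has one edge in
$A'\cup B'$ and an independently chosen edge in $\be$. With probability at
least $0.0019$, one of them lies in $A$ and the other in $B$. This suffices.

In all other cases apply Lemma~\ref{lem:counts} to $A',B',K$. For
$z\le\frac12$ we get probability at least
\[
0.49\cdot2\eu^{-4}\cdot0.04\cdot0.0004^2>1.1\cdot10^{-10}.
\]
For $z>\frac12$ we also need the tree edge of $\be$ to lie in $A$, which has
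probability at least $0.99$. The factor $2\eu^{-4}$ is then replaced by the
larger factor $0.99\eu^{-2}$.
\end{proof}

Locks are also few, and they bring advantages of their own.

\begin{lemma}\label{lem:locks}
Let $u$ be a child of a degree node $U$.
\begin{enumerate}[(a),nosep]
\item If $\be$ is locked to $D$, then $0.493\le x(\be\cap D)\le x(\be)\le0.507$.
\item For each $D\in\{A,B,\delta(u)\}$, at most one bundle at $u$ is locked to
$D$.
\item If there is a bad bundle at $u$, then $t(u)\le0.52$ and
$\bias(\side(u)_T)\le0.04$.
\item If $E(u,v)$ is locked to $A$ and $E(u,w)$ is locked to $B$, then $u,v,w$
are all even with probability at least $0.1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $x(F(\be))\approx x(D)+2-x(\be\cap D)-x(\be)$ and
$|x(F(\be))-m|\lesssim0.01$. So $0.9895\lesssim x(\be\cap D)+x(\be)\lesssim1.01$.
The two terms differ by at most $0.003$.

For (b) and (c), condition on the two or three siblings involved being
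connected, and contract them. Consider the exchange coupling of a locked
bundle, which adds an edge $f$ of the bundle and removes an edge $g$. By (a),
the bundle is present, and also absent, with probability $\gtrsim0.493$. So
for any edge set $F$,
\begin{equation}\label{eq:swap}
\E|F_T-m|\lesssim0.01\quad\Longrightarrow\quad
\big|\P[f\in F]-\P[g\in F]\big|=|\E F_{T^1}-\E F_{T^0}|\le0.021 .
\end{equation}

(b) Suppose that $\be=E(u,v)$ and $\bff=E(u,w)$ are both locked to $D$, and
use the coupling of $\bff$. With probability at least $0.993$, the added edge
lies in $D$ and hence in $F(\be)$. It never lies in $F(\bff)$. By
\eqref{eq:swap}, with probability at least $0.95$ we have
$g\in F(\be)\setminus F(\bff)$. Since $g\notin\bff$, this means
$g\in\delta(v)\setminus\be$.

The edge $g$ lies on the $u$--$w$ path of $T^0$. So with probability at least
$0.46$, the vertex $v$ is strictly closer to $u$ in the tree than $w$ is. By
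symmetry, $w$ is strictly closer with probability at least $0.46$. Moreover,
\[
\P[\be_T=1\mid\bff_T=1]\ \ge\ \P[\be_T=1\mid\bff_T=0]-\P[g\in\be]\ \gtrsim\ 0.493-0.05 .
\]
So $v$ and $w$ are both adjacent to $u$ with probability at least $0.21$.
These three events are disjoint, but $0.46+0.46+0.21>1$.

(c) Use the coupling of the bad bundle $\be$, and let
$X=\side(u)\setminus\be\subseteq F(\be)$. By \eqref{eq:swap},
$\P[g\in X]\le0.021$. If $U$ is connected and $\be_T=0$, then $X_T\ge1$. Thus
$\E X_{T^0}\gtrsim1$ and $x(X)\gtrsim1-0.507\cdot0.021$. It follows that
$t(u)\approx2-x(\be)-x(X)\lesssim0.518$.

Unless $g\in X$, the count of $\side(u)$ has opposite parities in $T^0$ and
$T^1$. So it has bias at most $0.021$ in an equal mixture of the two. The
actual mixing weights add $\lesssim0.014$.

(d) Call the two bundles $\be$ and $\bff$. With probability at least $0.97$,
we have $F(\be)_T=F(\bff)_T=2$ and $T$ misses $\be\setminus A$,
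$\bff\setminus B$ and $C$. Then $A_T+\delta(v)_T=2+2\be_T$,
$B_T+\delta(w)_T=2+2\bff_T$ and $\delta(u)_T=A_T+B_T$. So the number of odd
sets among $u,v,w$ is $0$ or $2$. By Fact~\ref{fact:parity} the expected
number is less than $1.71$. Hence it equals $2$ with probability less than
$0.86$.
\end{proof}

\section{Proof of the Payment Theorem}\label{sec:pay}

\subsection{The construction}

For each good bundle $E(u,v)$ we define a switch $\rho_{uv}$ on behalf of $u$.
\begin{itemize}[nosep]
\item If the bundle is free at $u$, take the switch of the event that $u$ is
happy and $v$ is even.
\item If it is the only bundle stuck at $u$, take the switch of the event that
$u$ and $v$ are even.
\item If $E(u,v)$ and $E(u,w)$ are both stuck at $u$, let
$\rho_{uv}=\rho_{uw}$ be the switch of the event that $u,v,w$ are even.
\end{itemize}
By Lemmas~\ref{lem:good} and~\ref{lem:locks}, these cases are exhaustive and
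the switches exist. The \emph{reduction} of an edge $g$ is
\[
r_g=\begin{cases}
x_g\,\rho_U&\text{if $g$ lies in a link of the path node $U$,}\\
x_g\,\tau(\rho_{uv}+\rho_{vu})/2&\text{if $g$ lies in the good bundle $E(u,v)$,}\\
0&\text{otherwise.}
\end{cases}
\]
Thus $0\le r\le x$. For an essential set $S$, let
$\need(S)=3\xi+r(\delta(S))\,\one\{S\text{ odd}\}$. The next two lemmas say
that the edges of each node can pay for the needs of its essential sets.

\begin{lemma}[Degree nodes can pay]\label{lem:degpay}
Let $Q$ be a set of children of a degree node, and let $\Gamma(Q)$ be the
union of the good bundles at members of $Q$. Then
$\sum_{u\in Q}\E\need(u)\le\tau p\,x(\Gamma(Q))$.
\end{lemma}

\begin{lemma}[Path nodes can pay]\label{lem:pathpay}
For each link $F_i$ of a path node $U$, we have
$\E\max\{\need(P_i),\need(U\setminus P_i)\}\le p\,x(F_i)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:payment}]
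We define payments $q\ge0$. At a degree node, Lemma~\ref{lem:degpay} is Hall's
condition for a fractional assignment. So each child $u$ has a fixed
probability vector $w_u$ on $\Gamma(\{u\})$ such that
$\sum_uw_u(g)\,\E\need(u)\le\tau px_g$ for all $g$. Put
$q_g=\sum_uw_u(g)\need(u)$. On a link $F_i$, put
$q_g=\max\{\need(P_i),\need(U\setminus P_i)\}\,x_g/x(F_i)$. Elsewhere put
$q_g=0$.

Then $\E q\le\E r$, and $q(\delta(S))\ge\need(S)$ for every essential $S$.
Since $x(\delta(S))<3$, the vector $s=q-r-\xi x$ has all three required
properties.
\end{proof}

\subsection{The damage done by a reduction}

For a node $W\ne V_0$ and an edge $g\in\up(W)$, define
\[
\rate(g,W)=\frac{\E[r_g\one\{W\text{ odd}\}]}{p\,x_g},\qquad
\debt(W)=\sum_{g\in\up(W)}x_g\rate(g,W).
\]

\begin{lemma}\label{lem:rate}
Let $W\subsetneq Z$ be nodes and let $g\in\delta(W)\cap\delta(Z)$. Put
$Y=(\delta(W)\setminus\delta(Z))_T$.
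\begin{enumerate}[(a),nosep]
\item We have $\rate(g,W)\le\tau$. If $g$ lies in a link, then
$\rate(g,W)\le0.569$.
\item We have $\rate(g,W)\lesssim(1+\bias(Y))/2$. If $g$ lies in a bundle,
then $\rate(g,W)\lesssim\tau(1+\bias(Y))/2$.
\item If $g$ lies in a bundle that is free at $Z$, and $W$ is heavy in $Z$,
then $\rate(g,W)\le0.29$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Outside links, $\E r_g\le\tau px_g$. So let $g$ lie in a link of $U$. Then
$W$ lies within one child of $U$, and $\delta(W)$ meets at most one end of
$U$. Under $\mu_U$, the count of $\delta(W)\cap\delta(U)$ is therefore a
single Bernoulli variable. The count of $\delta(W)\cap E(U)$ is an independent
Bernoulli sum. By Lemma~\ref{lem:flow}, the total mean is within $0.007$ of
$2$. Apply Fact~\ref{fact:parity}.

(b) The switches in $r_g$ do not depend on edges inside $Z$. So, given that
$Z$ is connected, $Y$ is independent of the pair $(r_g,\delta(W)_T-Y)$. It
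takes either parity with probability $\lesssim(1+\bias(Y))/2$. The event that
$Z$ is disconnected adds at most $3\eta/p$ to the rate.

(c) When the switch defined on behalf of $Z$ is positive, $Z$ is happy. The
trace of $W$ then holds exactly one tree edge, so $W$ is odd only if $Y\ne1$.
Given that $Z$ is connected, $Y$ is independent of this switch, is at least
$1$, and has mean $\lesssim1.0005$. Hence
$\rate(g,W)\lesssim\tau(0.0005+1)/2$.
\end{proof}

Part (a) gives $\debt(W)\le\tau\,t(W)$. When $t(W)$ is large we can do
slightly better.

\begin{lemma}\label{lem:strict}
If $t(W)\ge0.4$, then $\debt(W)\le\tau\,t(W)-10^{-4}$.
\end{lemma}
\begin{proof}
Let $Z$ be the largest node properly containing $W$ for which
$X=\delta(W)\cap\delta(Z)$ has mass at least $0.4$.

Suppose first that $x(X)<0.9995$. The variable $Y$ of Lemma~\ref{lem:rate} has
mean $\approx2-x(X)$, so $\bias(Y)\lesssim\eu^{-0.001}$ by
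Fact~\ref{fact:parity}. By parts (a) and (b), every edge of $X$ has rate at
most $\tau-0.00025$. This saves at least $0.4\cdot0.00025=10^{-4}$.

Now let $x(X)\ge0.9995$. If $Z=V_0$, no edge of $X$ is reduced and we are
done. Otherwise $X'=X\cap\side(Z)$ has mass at least $0.5995$, by the choice
of $Z$. If the parent of $Z$ is a path node, all rates on $X'$ are at most
$0.569$, which saves enough. If it is a degree node, then $W$ is heavy in $Z$,
so $X$ misses one of $A,B$. By Lemma~\ref{lem:locks}(a,b), the bundles stuck
at $Z$ cover mass at most $0.507+0.003$ of $X'$. The rest of $X'$ has mass at
least $0.08$ and lies in bad or free bundles, where the rate is at most
$0.29$.
\end{proof}

\subsection{Degree nodes can pay}

\begin{proof}[Proof of Lemma~\ref{lem:degpay}]
Let the node be $U$, with $k$ children, and put $d(u)=\E\need(u)/(\tau p)$.
The edges of $\side(u)$ are reduced only when $u$ is even. Hence
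$d(u)=(\debt(u)+3\cdot10^{-5})/\tau$. Lemmas~\ref{lem:rate}(a)
and~\ref{lem:strict} give $d(u)\le1-10^{-4}$. If there is a bad bundle at $u$,
it is unique and has mass at most $0.507$. In that case
Lemmas~\ref{lem:locks}(c) and~\ref{lem:rate}(b) give
$\debt(u)\lesssim0.52^2$, so $d(u)\le0.48$.

Suppose that $Q$ omits some child. By \eqref{eq:inside}, the edges of $U$ that
touch $Q$ have mass
\[
x(E(U))-x\Big(E\Big(U\setminus\bigcup Q\Big)\Big)-\sum_{u\in Q}x(E(u))\ \ge\ |Q|-2\eta .
\]
For each $u\in Q$, the sum of $d(u)$ and the bad mass at $u$ is at most
$1-10^{-4}$. The lemma follows in this case.

Now let $Q$ contain all children. The edges of $U$ have mass at least
$k-1-2\eta$. Also $\sum_ut(u)=x(\delta(U))\approx2$, so
$\sum_ud(u)\le2+10^{-4}k$.
\begin{itemize}[nosep]
\item If $k\ge5$, the good mass is $\gtrsim k-1-0.507k/2\ge2+0.1k$.
\item If $k=4$ and at most one bundle is bad, the good mass exceeds $2.4$. If
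two are bad, it exceeds $1.98$, while $\sum_ud(u)\le4\cdot0.48$.
\item Let $k=3$, with children $u,v,w$. If $E(u,v)$ were bad, then
$t(w)\gtrsim2-2\cdot0.52$, and so
$x(E(u,v))\gtrsim2-x(\side(w))\approx t(w)\gtrsim0.96$. This contradicts
Lemma~\ref{lem:locks}(a). So the good mass is $\gtrsim2$.
Lemma~\ref{lem:strict} applies to at least one child, which gives
$\sum_ud(u)\lesssim2-10^{-5}/\tau$.\qedhere
\end{itemize}
\end{proof}

\subsection{Path nodes can pay}

\begin{proof}[Proof of Lemma~\ref{lem:pathpay}]
Let $L,R$ be the ends of $U$, and put
\[
\Phi(r)=\frac1p\,\E\max\big\{r(L)\one\{L_T\text{ even}\},\ r(R)\one\{R_T\text{ even}\}\big\}.
\]
By Lemma~\ref{lem:path}, except with probability $20\eta$, the prefix $P_i$ is
odd exactly when $L_T$ is even, and the suffix is odd exactly when $R_T$ is
even. In either event $\rho_U=0$, so $F_i$ is not reduced. The expectation in
the lemma is therefore at most $3\xi+p\Phi(r)+50\eta$. It suffices to prove
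$\Phi(r)\lesssim0.9995$.

The function $\Phi$ is subadditive in $r$. Apply Lemma~\ref{lem:rate}(a) to
the first and last children of $U$. It shows that the reductions on any set
$X\subseteq\delta(U)$ contribute $\lesssim\tau x(X)$ to $\Phi$. This gives
$\Phi(r)\lesssim2\tau$, which we improve according to the position of $U$. If
$U=V_0$, then $\Phi(r)=0$.

\paragraph{Case 1: the parent of $U$ is a degree node.}
We have $x(\side(U))\gtrsim1$. For a bundle $\be=E(U,v)$, the bound $2\tau$
allows $\frac\tau2x(\be)$ for the switch $\rho_{Uv}$. If $\be$ is bad, none of
this allowance is used. The same is true if $\be$ is free at $U$, because
$L_T=R_T=1$ whenever $U$ is happy. So if at most one bundle is stuck at $U$,
we save $\gtrsim\frac\tau2(1-0.507)$.

If two bundles are stuck at $U$, they share their switch. One has mass at
least $0.493$ in $A\subseteq L$, and the other has mass at least $0.493$ in
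$B\subseteq R$. Each term of the maximum omits one of these two parts, so we
again save $\frac\tau2\cdot0.493$. In both situations
\[
\Phi(r)\lesssim0.57\,(2-0.493/2)<0.9995 .
\]

\paragraph{Case 2: $U$ is a child of a path node $U'$, but not the first or last.}
Up to mass $8\eta$, the cut $\delta(U)$ consists of two links of $U'$. So
$r(L)$ and $r(R)$ are both within $10\eta$ of $\rho_{U'}$. Each of the two
links meets $T$ except with probability $3\eta$. By \eqref{eq:abs} and
Lemma~\ref{lem:path}, $L_T+R_T=2$ except with probability $24\eta$. Outside
that event, the two terms of the maximum differ by at most $20\eta$. Hence
$\Phi(r)\lesssim\tau x(L)\approx\tau$.

\paragraph{Case 3: $U$ is the first or last child of a path node $U'$.}
Here $\up(U)$ is an end of $U'$, and it contributes $\lesssim\tau$. The set
$\side(U)$ has mass $\approx1$ and is reduced only by $\rho_{U'}$. Let
$\alpha=x(L\cap\side(U))$. The masses of $\side(U)$ in $L$ and $R$ are
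$\approx\alpha$ and $\approx1-\alpha$. Those of $\up(U)$ are $\approx1-\alpha$
and $\approx\alpha$.

Under $\mu_{U'}$, the count $\side(U)_T$ is at least $1$ and has mean
$\approx1$. So with probability $\approx1$ there is a single such tree edge.
It lies in $L$ with probability $\approx\alpha$ and in $R$ with probability
$\approx1-\alpha$. Independently, $\up(U)$ holds a single tree edge, whose
distribution is given by Lemma~\ref{lem:flow}. Thus $L_T=R_T=1$ with
probability
\[
\gtrsim\ \alpha(\alpha-0.006)+(1-\alpha)(1-\alpha-0.006)=1-2\alpha(1-\alpha)-0.006 .
\]
The contribution of $\side(U)$ is therefore
$\lesssim\max\{\alpha,1-\alpha\}\cdot2\alpha(1-\alpha)+0.006\le\frac8{27}+0.006$.
In total, $\Phi(r)<0.88$.
\end{proof}

\section{Putting Everything Together}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the hierarchy and the set $M$ from Theorem~\ref{thm:structure}, and the
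vector $s$ from Theorem~\ref{thm:payment}. Put $y_{e_0}=1$ and
\[
y_g=\frac{x_g}2+\frac\eta5\big(s_g+3x_g\one\{g\in M\}\big)\qquad(g\in E).
\]
Then $y_g\ge(\frac12-0.21\eta)x_g\ge0$. We check the hypothesis of
Proposition~\ref{prop:join} in $G+e_0$, where $O$ is the set of odd degree
vertices of $T$. Cuts that contain $e_0$ are satisfied. Every other constraint
comes from an odd set $S\subseteq V_0$.
\begin{itemize}[nosep]
\item If $S\notin\cN$, then $y(\delta(S))\ge(\frac12-0.21\eta)(2+\eta)\ge1$.
\item If $S$ is essential, then $s(\delta(S))\ge0$, so $y(\delta(S))\ge1$.
\item Otherwise $3x(\delta(S)\cap M)\ge2.7>(1+\xi)(2+\eta)\ge-s(\delta(S))$,
and again $y(\delta(S))\ge1$.
\end{itemize}
As $c(e_0)=0$, the expected cost of the matching is at most
\[
\E c(y)\le\Big(\frac12-\frac\eta5(\xi-159\eta)\Big)c(x)
\le\Big(\frac12-1.6\cdot10^{-34}\Big)c(x).
\]
Adding $\E c(T)\le(1+10^{-36})c(x)$ proves the theorem.
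\end{proof}

\section{Conclusion}

We close with two questions.

\paragraph{Near min cuts.}
Section~\ref{sec:cuts} uses nothing about $T$ beyond its marginals. However,
it pays for a marked edge whether or not any nearby edge is reduced. This
forces $\eta$ below $\xi$ and makes $\epsilon$ quadratic in $p$. Can that loss
be avoided?

\paragraph{The payment scheme.}
As in \cite{KKO21}, the constant $\tau$ must lie in the narrow interval between
$(1+\eu^{-2})/2\approx0.5677$ and $4/7\approx0.5714$. The lower limit comes
from Lemma~\ref{lem:rate}(a), and the upper limit from Case 1 of
Lemma~\ref{lem:pathpay}. Is there a scheme with a wider margin? It would allow
a looser definition of locks, and hence a larger $p$.

\end{document}
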